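\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\hX{\widehat X}

\begin{document}

\title[Foliations on Fano manifolds of any dimension]
{Foliations with trivial canonical bundle on Fano manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano manifold with rank one Picard group. We show that a foliation on $X$ with trivial canonical bundle and algebraic, log canonical leaves either is tangent to a $\C^*$-action or is pulled back from a weighted projective space whose weights add up to the index of $X$. For Poisson structures of rank two without divisorial zeros we obtain a trichotomy that needs no hypothesis on the leaves, and from it a characterization of del Pezzo manifolds.
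\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n\ge3$ with $\Pic(X)=\Z\cdot\cO_X(1)$. Its index $\iota$ is defined by $KX=\cO_X(-\iota)$. A foliation $\F$ of dimension $p$ on $X$ has trivial canonical bundle exactly when it is defined by a global $p$-vector field $\pi$ without divisorial zeros. For $p=2$ these are the Poisson structures of rank two that vanish in codimension at least two.

When $n=3$ and $p=2$ such foliations were classified by Cerveau and Lins Neto \cite{CLN} on $\P^3$, and by Loray, Pereira and Touzet \cite{LPT} on the remaining manifolds. The answer has a simple shape. Up to deformation, either the foliation is tangent to a vector field, or it is built from sections of line bundles whose degrees add up to $\iota$. The proofs are specific to codimension one, and they end by going through the list of Fano $3$-folds. In this paper we ask how much of this shape survives in arbitrary dimension and codimension, where no such list exists.

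The basic examples are as follows. Let $f_j\in H^0(X,\cO_X(a_j))$, $0\le j\le r$, be such that the twisted $r$-form
\[
\sum_j(-1)^j a_jf_j\, df_0\wedge\dots\wedge\widehat{df_j}\wedge\dots\wedge df_r
\]
has no divisorial zeros. We say that the foliation by fibers of
\[
(f_0:\dots:f_r)\colon X\dashrightarrow\P(a_0,\dots,a_r)
\]
is of type $\Rat(a_0,\dots,a_r)$; on projective spaces these are studied in \cite{CPV}. Its canonical bundle is trivial if and only if $\sum a_j=\iota$. Our first result concerns all two-dimensional foliations with trivial canonical bundle.

\begin{thm}\label{T:two}
Let $\F$ be a two-dimensional foliation with $K\F=0$ on a Fano manifold $X$ of dimension $n\ge 3$ with $\Pic(X)=\Z$. Then at least one of the following holds:
\begin{enumerate}
\item a nonzero global vector field is tangent to $\F$;
\item $\iota\ge n-1$ and $(X,\F)$ appears in Table \ref{Table:1};
\item the leaves of $\F$ are algebraic, and the general leaf is covered by images of the affine line.
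\end{enumerate}
\end{thm}

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
{\bf Manifold} & {\bf Index} & {\bf Foliation} ($n-1$ weights)\\
\hline
Projective space $\P^n$ & $n+1$ & $\Rat(1,\dots,1,3)$ or $\Rat(1,\dots,1,2,2)$\\
\hline
Hyperquadric $Q^n$ & $n$ & $\Rat(1,\dots,1,2)$\\
\hline
Del Pezzo manifold & $n-1$ & $\Rat(1,\dots,1)$\\
\hline
\end{tabular}
\medskip
\caption{The second case of Theorem \ref{T:two}.}\label{Table:1}
\end{table}

Here and below, ``covered'' means that such a curve passes through the general point. The third case is a new feature of higher dimensions: it occurs on manifolds with finite automorphism group and with $n-\iota$ arbitrarily large (Example \ref{E:GM}).

Suppose now that $p$ is arbitrary and that the leaves are algebraic. The $p$-vector field $\pi$ is dual to a rational volume form on each general leaf. We say that $\F$ has \emph{log canonical leaves} if this form has at worst simple poles on every smooth model of the general leaf. This is the condition of Araujo and Druel that the general log leaf be log canonical. It holds whenever $\F$ itself has log canonical singularities \cite[\S3]{AD}.

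\begin{thm}\label{T:main}
Let $X$ be a Fano manifold with $\Pic(X)=\Z$. Let $\F$ be a foliation of codimension $q$, $0<q<n$, with $K\F=0$ and with algebraic, log canonical leaves. Then at least one of the following holds:
\begin{enumerate}
\item a nontrivial algebraic $\C^*$-action on $X$ is tangent to $\F$;
\item $\F$ contains a foliation of type $\Rat(a_0,\dots,a_r)$ with $q\le r\le n-2$ and $\sum a_j=\iota$, and $\F$ is the pull-back of a foliation on $\P(a_0,\dots,a_r)$.
\end{enumerate}
If $H^0(X,T^*\F)=0$, then $\F$ itself is of type $\Rat(a_0,\dots,a_q)$.
\end{thm}

In particular, if $\Aut(X)$ is finite then such a foliation can exist only when $\iota\ge q+1$.

The closest earlier result is \cite[Proposition 3.5]{LPT}. It shows that a stable codimension one foliation with $K\F=0$ and algebraic leaves is of type $\Rat(a_0,a_1)$, and it needs no assumption on the singularities. Example \ref{E:GM} shows that some assumption is unavoidable in higher codimension. Log leaves were introduced in \cite{AD} to study foliations with ample anticanonical bundle. For the zero loci of Poisson structures on Fano manifolds see \cite{Pol,DPPT}.

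Our results fall short of the complete classification known for $3$-folds. We do not list the foliations in cases (1) and (3) of Theorem \ref{T:two}, and for $p\ge3$ the algebraicity of the leaves is a hypothesis, except in Corollary \ref{C:stable}.

\subsection{The boundary of the leaves}
In codimension one the space of leaves is $\P^1$, and the only issue is to control the special fibers. In higher codimension one must first identify the space of leaves. We read it off from a single singular point of $\F$, through which every general leaf passes. The difficulty is that a leaf could pass through this point along several unrelated components of its boundary. The next result rules this out. The terminology is explained in \S\ref{S:family}.

\begin{thm}\label{T:boundary}
Let $X$ be a simply connected projective manifold and let $\pi$ be a generator of a foliation with algebraic leaves. If $\pi$ has log canonical leaves, then
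\begin{enumerate}
\item[(a)] $\pi$ does not vanish on any invariant hypersurface; and
\item[(b)] every component of the boundary of the family of leaves has irreducible general fiber.
\end{enumerate}
\end{thm}

\subsection{Plan of the paper}
Section \ref{S:basic} fixes the notation and states the results we need from birational geometry. Theorem \ref{T:boundary} is proved in Section \ref{S:boundary}. In Section \ref{S:first} we use it to show that certain rings of first integrals are polynomial rings. Theorem \ref{T:main} follows by induction in Section \ref{S:rough}. Section \ref{S:two} contains the proof of Theorem \ref{T:two}. Section \ref{S:Poisson} gives the consequences for Poisson structures, and examples.

\section{Basic concepts}\label{S:basic}

\subsection{Foliations as multivector fields}
A foliation $\F$ of dimension $p$ and codimension $q$ on a projective manifold $X$ is given by a saturated involutive subsheaf $T\F\subset TX$ of rank $p$. We always assume $p,q>0$. We write $T^*\F$ for the dual of $T\F$ and $K\F$ for $\det T^*\F$.

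A \emph{generator} of $\F$ is a nonzero global section $\pi$ of $\det T\F\subset\bigwedge^pTX$. Thus $K\F=0$ if and only if $\F$ has a generator without divisorial zeros. In that case the generator is unique up to a constant, and its zero set is $\sing(\F)$.

If $f$ is a local equation of an invariant divisor, then $df/f$ restricts to a holomorphic section of $T^*\F$. A prime divisor which is not invariant is generically transverse to $\F$. Hence algebraically independent rational first integrals remain independent on it.

We will use the following form of \cite[Proposition 4.5]{ADK}.

\begin{lemma}\label{L:ADK}
Let $V$ be an irreducible subvariety of a smooth variety. Let $\tau$ be a regular multivector field on the ambient variety which is tangent to $V$ at its general point. Then $\tau$ induces a regular multivector field on the smooth locus of the normalization of $V$.
\end{lemma}

\subsection{The family of leaves}\label{S:family}
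Suppose that the leaves of $\F$ are algebraic. The field $\C(\F)$ of rational first integrals has transcendence degree $q$ and is algebraically closed in $\C(X)$. Let $Y$ be a smooth variety with function field $\C(\F)$. Let $\cS$ be the normalization of the graph of $X\dashrightarrow Y$ in $Y\times X$, and let $e\colon\cS\to X$ be the natural birational morphism. After shrinking $Y$, the fibers $S_y$ of $\cS\to Y$ are the normalizations of closures of leaves.

By Lemma \ref{L:ADK}, a generator $\pi$ induces a relative anticanonical section on $\cS$. Its divisor $\Delta$ is the \emph{boundary} of the family. Shrinking $Y$ again, every component of $\Delta$ dominates $Y$, and $K_{S_y}+\Delta_y\sim0$.

We say that $\pi$ has \emph{log canonical leaves} if $(S_y,\Delta_y)$ is log canonical for general $y$. Equivalently, the volume form $\pi^{-1}$ has at worst simple poles on every smooth model of $S_y$.

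\subsection{The cone over a Fano manifold}\label{S:cone}
Let $X$ be Fano with $\Pic(X)=\Z$, and let $\hX$ be the total space of $\cO_X(-1)$ with the zero section removed. Since $X$ is simply connected and $\cO_X(1)$ is primitive, $\hX$ is simply connected \cite[Lemma 3.4]{LPT}. Let $E$ be the Euler vector field on $\hX$. The ring
\[
R=\bigoplus_k H^0(X,\cO_X(k))
\]
is factorial, and $R_k$ is the space of holomorphic functions $f$ on $\hX$ with $E(f)=kf$.

A foliation of codimension $q$ with $K\F=0$ is given by a holomorphic $q$-form $\omega$ on $\hX$ which has no divisorial zeros and satisfies
\begin{equation}\label{E:Euler}
i_E\omega=0,\qquad i_E\,d\omega=\iota\,\omega .
\end{equation}
On a local section of $\hX\to X$, the form $\omega$ is the contraction of $\pi$ with a volume form.

\subsection{Two results from birational geometry}
We follow the terminology of \cite{Kol13}. The first result is the positivity of the moduli part in the canonical bundle formula. It goes back to Kawamata and Ambro; for log canonical fibers see \cite[Theorem 8.3.7]{Kol07} and \cite[Theorem 3.6]{FG}.

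\begin{thm}\label{T:CBF}
Let $g\colon T\to C$ be a surjective morphism with connected fibers from a normal projective variety to a smooth curve. Let $\Gamma$ be a divisor with $K_T+\Gamma\sim g^*K_C$. Suppose that, over the generic point of $C$, the divisor $\Gamma$ is effective and $(T,\Gamma)$ is log canonical. For $c\in C$ let $t_c$ be the largest real number $t$ such that $(T,\Gamma+t\,g^*c)$ is sub-log canonical near $g^{-1}(c)$. Then $\sum_c(1-t_c)\le0$.
\end{thm}

The second is Koll\'ar's theorem on $\P^1$-links \cite[Definition 4.36 and Theorem 4.40]{Kol13}. We state only the part we need.

\begin{thm}\label{T:links}
Let $g\colon T\to C$ be a projective morphism with connected fibers, let $(T,\Theta)$ be a dlt pair with $K_T+\Theta\sim_{\Q,g}0$, and let $c\in C$. Call a log canonical center minimal if it is minimal among those meeting $g^{-1}(c)$. Then any two minimal centers are joined by a chain of minimal centers with the following property: two consecutive members are divisors in a log canonical center $W$, and they are the only log canonical centers strictly contained in $W$.
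\end{thm}

\section{The boundary of log canonical leaves}\label{S:boundary}

\subsection{Automorphisms fixing a component of a fiber}

\begin{lemma}\label{L:rigid}
Let $g\colon T\to C$ be a projective morphism with connected fibers onto a smooth curve, and let $c\in C$. Let $\Theta$ be a reduced divisor containing $g^{-1}(c)$, such that $(T,\Theta)$ is log canonical and $K_T+\Theta\sim_{\Q,g}0$. Let $\sigma$ be an automorphism of finite order of $(T,\Theta)$ which covers an automorphism of $C$. If $\sigma$ is the identity on some component $M$ of $g^{-1}(c)$, then $\sigma$ preserves every component of $\Theta$ that dominates $C$.
\end{lemma}

\begin{proof}
A dlt modification is obtained from a log resolution by a relative minimal model program \cite[Theorem 1.34]{Kol13}. Both steps can be performed equivariantly for a finite group, see \cite{Pro}. So we may assume that $(T,\Theta)$ is dlt. The log canonical centers are then the components of intersections of components of $\Theta$, and $\Theta$ has simple normal crossings at their generic points.

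Call a minimal center $Z$ \emph{fixed} if $\sigma$ preserves $Z$ and every component of $\Theta$ containing $Z$.

A minimal center $Z\subset M$ is fixed. Indeed, let $P\neq M$ be a component of $\Theta$ containing $Z$. Then $P$ and $\sigma(P)$ both contain the component of $P\cap M$ through $Z$. Exactly two components of $\Theta$ contain this subvariety, so $\sigma(P)=P$.

Now let $Z_1,Z_2\subset W$ be consecutive members of a chain as in Theorem \ref{T:links}, and suppose that $Z_1$ is fixed. The center $W$ is the unique component through $Z_1$ of the intersection of some components of $\Theta$ containing $Z_1$. Hence $\sigma(W)=W$, and therefore $\sigma(Z_2)=Z_2$. All components of $\Theta$ through $Z_2$ except one contain $W$, and so are preserved. The remaining one is then preserved too. Thus $Z_2$ is fixed.

It follows that all minimal centers are fixed. A component of $\Theta$ dominating $C$ meets $g^{-1}(c)$, so it contains a minimal center and is preserved by $\sigma$.
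\end{proof}

\subsection{Proof of Theorem \ref{T:boundary}}
Let $C_0\subset X$ be a general complete intersection curve. It avoids $\sing(\F)$. Let $u\colon C\to C_0$ be a finite morphism from a smooth connected curve, to be chosen later. Take the closure in $C\times X$ of the union, for general $c$, of the sets
\[
\{c\}\times(\text{leaf through }u(c)).
\]
Let $T$ be its normalization and $g\colon T\to C$ the projection.

The foliation by fibers of $g$ has canonical class $K_{T/C}-N$, where
\[
N=\sum_c\bigl(g^*c-(g^*c)_{\rm red}\bigr).
\]
By Lemma \ref{L:ADK}, $\pi$ induces a regular $p$-vector field on the smooth locus of $T$, tangent to the fibers. Its divisor $\Theta_0$ is effective, restricts to $\Delta_y$ on a general fiber, and satisfies
\[
K_T+\Theta_0-N\sim g^*K_C .
\]

Fix $c\in C$. As $c'$ varies near $c$, the plaques of $\F$ through the points $u(c')$ form a smooth germ of dimension $p+1$ in $C\times X$. This germ is a local irreducible component of the image of $T$. It therefore identifies with an open subset of $T$, on which $g$ is a submersion. Let $M_c$ be the component of $g^{-1}(c)$ containing the plaque through $u(c)$. It has multiplicity one in $g^*c$.

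Let $m_c\ge0$ be the coefficient of $M_c$ in $\Theta_0$. For $\Gamma=\Theta_0-N$ we have $t_c\le 1-m_c$. Theorem \ref{T:CBF} now forces
\begin{equation}\label{E:tc}
t_c=1\quad\text{and}\quad m_c=0\qquad\text{for every }c\in C.
\end{equation}
If $\pi$ vanished on an invariant hypersurface, we would have $m_c>0$ whenever $u(c)$ lies on that hypersurface. This proves (a).

Suppose that a component $\cD$ of $\Delta$ has reducible general fiber. Let $Y'\to Y$ be the Galois closure of the finite part of the Stein factorization of $\cD\to Y$. Its group $G\neq1$ acts faithfully on the set of components of $\cD\times_YY'$ that dominate $Y'$.

Since $\C(Y)$ is algebraically closed in $\C(X)$, the ring $\C(X)\otimes_{\C(Y)}\C(Y')$ is a field. The normalization $X'$ of $X$ in this field is a Galois covering with group $G$. As $X$ is simply connected, purity of the branch locus shows that $X'\to X$ ramifies along a divisor. Take for $C$ the preimage of $C_0$ in $X'$. Then some $\sigma\in G\setminus\{1\}$ fixes a point $c\in C$.

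Let $\sigma$ act on $C\times X$ through the first factor. It then acts on $(T,\Theta_0)$, and it is the identity on $M_c$. Over a $\sigma$-invariant neighborhood of $c$ set
\[
\Theta=\Theta_0-N+g^*c=\Theta_0+(g^*c)_{\rm red}.
\]
This divisor is effective and integral. By \eqref{E:tc} the pair $(T,\Theta)$ is log canonical near $g^{-1}(c)$. Lemma \ref{L:rigid} shows that $\sigma$ preserves all horizontal components of $\Theta_0$. But $\sigma$ permutes nontrivially those coming from $\cD$. This contradiction proves (b). \qed

\section{First integrals of foliations with log canonical leaves}\label{S:first}

In this section $X$ and $\F$ satisfy the hypotheses of Theorem \ref{T:main}. A nonzero homogeneous $f\in R$ is called \emph{invariant} if all components of its divisor are $\F$-invariant. We assume in addition:
\begin{equation}\label{E:star}
\text{if $f$ and $g$ are invariant, then $f^{\deg g}/g^{\deg f}$ is a first integral of $\F$.}\tag{$*$}
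\end{equation}
This holds if $H^0(X,T^*\F)=0$, because the logarithmic differential of such a quotient restricts to a section of $T^*\F$. Compare \cite[Lemma 3.1]{LPT}.

\begin{prop}\label{P:Rat}
Under \eqref{E:star}, the foliation $\F$ is of type $\Rat(a_0,\dots,a_q)$ with $\sum a_j=\iota$. Moreover, $\C(\F)$ is the function field of $\P(a_0,\dots,a_q)$.
\end{prop}

The proof occupies the rest of the section.

\subsection{The ring of invariant sections}
The zeros and poles of a rational first integral are invariant. So, by \eqref{E:star}, the invariant elements of $R_k$ together with $0$ form a vector space $A_k$. The graded subring $A=\bigoplus A_k$ of $R$ has two properties:
\begin{itemize}
\item it contains every factor of each of its nonzero homogeneous elements;
\item $\C(\F)$ is the field of quotients of homogeneous elements of $A$ of equal degree.
\end{itemize}
In particular, $A$ has transcendence degree $q+1$. Put $\Omega=d\omega$.

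\begin{lemma}\label{L:Omega}
The form $\Omega$ is decomposable, and every $f\in A_k$ satisfies
\[
df\wedge\Omega=0,\qquad kf\,\Omega=\iota\,df\wedge\omega .
\]
\end{lemma}

\begin{proof}
Choose algebraically independent homogeneous $g_0,\dots,g_q\in A$ and put $\Phi=dg_0\wedge\dots\wedge dg_q$. Then $i_E\Phi=v\,\omega$ for some homogeneous $v\in R$. Independent first integrals stay independent on non-invariant prime divisors, so $v$ does not vanish on any of these. Hence $v\in A$ and $dv\wedge\Phi=0$. Contracting with $E$ gives $dv\wedge i_E\Phi=(\deg v)\,v\,\Phi$, and therefore
\[
\Omega=d(i_E\Phi/v)=\iota\,\Phi/v .
\]
This proves the decomposability and the first identity. The second is obtained by contracting the first with $E$ and using \eqref{E:Euler}.
\end{proof}

Where $\Omega\ne0$, its kernel is a regular $p$-dimensional foliation $\widehat\F$ on $\hX$. The elements of $A$ are first integrals of $\widehat\F$, and the flow of $E$ preserves $\widehat\F$.

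\subsection{A Kupka point}
Fix a nonzero homogeneous $f\in A$ of positive degree. Since $\cO_X(1)$ is ample, the divisor of $f\circ e$ has a component $\cD_0$ that dominates $Y$. Let $d\in S_y$ be a general point of $\cD_0$, let $x=e(d)$, and let $\hat x\in\hX$ be a point over $x$.

\begin{lemma}\label{L:Kupka}
Every such $\cD_0$ is a component of $\Delta$. Moreover $\omega(\hat x)=0$ and $\Omega(\hat x)\neq0$.
\end{lemma}

\begin{proof}
Trivialize $\cO_X(1)$ near $x$. The $(p-1)$-vector field $\tau=i_{df/f}\,\pi$ is regular near $x$ and tangent to $\F$. By Lemma \ref{L:ADK} it is regular on $S_y$ near $d$. Choose coordinates $(s,t_1,\dots,t_{p-1})$ on $S_y$ at $d$ in which $f=s^m$, and write $\pi=c\,\partial_s\wedge\partial_{t_1}\wedge\dots\wedge\partial_{t_{p-1}}$. Then
\[
\tau=m\,\frac cs\;\partial_{t_1}\wedge\dots\wedge\partial_{t_{p-1}} .
\]
So $s$ divides $c$. This shows that $\cD_0$ is a component of $\Delta$ and that $\pi(x)=0$.

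Since the leaves are log canonical, $s^2$ does not divide $c$. The restriction of $e$ to $\{s=0\}$ is finite, hence an immersion at its general point. Therefore $\tau(x)\ne0$. Equivalently $(df/f)\wedge\omega$ is nonzero at $\hat x$, and we conclude by Lemma \ref{L:Omega}.
\end{proof}

We now use Kupka's description of such points \cite{Kup}. Let $z\colon(\hX,\hat x)\to(\C^{q+1},0)$ be a submersion defining $\widehat\F$. The field $E$ projects to a vector field $\xi$ on $(\C^{q+1},0)$. By \eqref{E:Euler}, $\xi(0)=0$ and the linear part of $\xi$ has trace $\iota$.

Because $\xi(0)=0$, the restriction of $z$ to a local section of $\hX\to X$ through $\hat x$ is still a submersion. We obtain coordinates $(z,t)\in\C^{q+1}\times\C^{p-1}$ on $X$, centered at $x$, in which $\F$ is spanned by $\xi,\partial_{t_1},\dots,\partial_{t_{p-1}}$. An element of $A_k$ becomes a germ of function of $z$ alone, and it is an eigenfunction of $\xi$ with eigenvalue $k$. Since the divisors of irreducible elements of $R$ are prime, we have:
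\begin{equation}\label{E:coprime}
\begin{array}{c}
\text{non-proportional irreducible homogeneous elements of $A$}\\
\text{give germs in $\C\{z\}$ that are reduced and pairwise coprime.}
\end{array}
\end{equation}

\begin{lemma}\label{L:weights}
In suitable coordinates $\xi=\sum_{j=0}^q\lambda_jz_j\partial_{z_j}$, with all $\lambda_j$ rational and nonnegative.
\end{lemma}

\begin{proof}
The field $\xi$ has $q+1$ eigenfunctions with integer eigenvalues and generically independent differentials. The nilpotent part in its formal Jordan decomposition annihilates them, so it is zero. Thus $\xi$ is formally diagonal. The exponents of the monomials that occur in these eigenfunctions span $\Q^{q+1}$, so the eigenvalues $\lambda_j$ are rational. The flow of $\xi$ is therefore periodic, and $\xi$ is analytically linearizable.

Suppose $\lambda_i,\lambda_j\ne0$. The functions $z_i\circ e$ and $z_j\circ e$ vanish on $\cD_0$ near $d$, because $\pi$ vanishes on $e(\cD_0)$. Let $m_i,m_j>0$ be their orders along $\cD_0$. On the fibers of $\cS\to Y$ we have $\lambda_j\,dz_i/z_i=\lambda_i\,dz_j/z_j$. Taking residues gives $\lambda_jm_i=\lambda_im_j$. So the nonzero eigenvalues all have the same sign, and their sum is $\iota>0$.
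\end{proof}

\subsection{The branches through the Kupka point}
Choose an integer $l>0$ with all $l\lambda_j\in\Z$, and write $s\cdot z=(s^{l\lambda_j}z_j)_j$. Let $z$ vary in a small polydisc, outside a proper analytic subset. Then $(z,0)$ lies on a leaf parametrized by a point $y(z)\in Y$, which depends holomorphically on $z$. The map
\[
(z,s,t)\longmapsto\bigl(y(z),(s\cdot z,t)\bigr)\in Y\times X,\qquad |s|\le1,
\]
lifts to the normalization $\cS$. Let $\delta(z,t)\in S_{y(z)}$ be the value of the lift at $s=0$.

The function $f\circ e$ vanishes at $\delta(z,t)$, and the domain of $\delta$ is a connected manifold. By Lemma \ref{L:Kupka}, $\delta$ therefore takes values in a single component $\cD$ of $\Delta$. By Theorem \ref{T:boundary}, we may assume that all fibers $\cD_y$ are irreducible. Comparing dimensions, we find that
\begin{equation}\label{E:closure}
e(\cD_{y(z)})\text{ is the Zariski closure of }\{0\cdot z\}\times(\C^{p-1},0).
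\end{equation}

\begin{lemma}\label{L:positive}
All $\lambda_j$ are positive.
\end{lemma}

\begin{proof}
Suppose not. Then the subvarieties $e(\cD_y)$ vary with $y$. A suitable ratio of their Chow coordinates is a nonconstant function $h\in\C(Y)=\C(\F)$. By \eqref{E:closure}, near $x$ this function depends only on the variables of weight zero. Write $h=\alpha/\beta$, where $\alpha$ and $\beta$ are coprime germs in these variables.

We can also write $h=g_1/g_2$, with $g_1,g_2\in A$ coprime and homogeneous of positive degree. By \eqref{E:coprime}, $g_2$ is a unit times $\beta$. But $g_2$ has positive weight, so it vanishes identically on the zero set of $\xi$, whereas $\beta$ does not.
\end{proof}

Consequently the eigenfunctions of $\xi$ are quasi-homogeneous polynomials, and $A$ is a graded subring of $\C[z]$. Also, $\Sigma=e(\cD_y)$ does not depend on $y$.

Let $\Lambda$ be the set of points of $\hX$ over $\Sigma$ at which $\Omega\ne0$. It is irreducible, it is closed in $\{\Omega\neq0\}$, and it agrees with $\{z=0\}$ near $\hat x$. So $\Lambda$ is a leaf of $\widehat\F$. Let $G$ be its holonomy group at $\hat x$. The elements of $G$ commute with $\xi$ and fix $A$ pointwise. Since $\C[z]$ is algebraic over $A$, the group $G$ is a finite group of graded automorphisms of $\C[z]$. After a graded change of coordinates it acts linearly.

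\begin{lemma}\label{L:invariants}
We have $A=\C[z]^G$.
\end{lemma}

\begin{proof}
Let $z$ and $z'$ be general points with $y(z)=y(z')=y$. Since $\cD_y$ is irreducible, we can join $\delta(z,0)$ to $\delta(z',0)$ by a path in $\cD_y$ that avoids the points over the zero set of $\Omega$. Its image is a loop in $\Sigma$, which lifts to a loop in $\Lambda$.

At each point of the path, the germ of $S_y$ maps onto a local branch of the closure of the leaf. The preimage of this branch in $\hX$ is a union of plaques of $\widehat\F$. Hence the holonomy of the loop sends the $\xi$-orbit of $z$ to that of $z'$. Therefore every $G$-invariant rational function of weight zero is constant on the general fibers of $z\mapsto y(z)$, and so belongs to $\C(\F)$.

Let $u\in\C[z]^G$ be nonzero and homogeneous. For suitable integers $a>0$ and $b$, the quotient $u^a/f^b$ has weight zero. So, up to a constant, $u^a=\prod g_i^{m_i}$, where the $g_i$ are non-proportional irreducible homogeneous elements of $A$ and $m_i\in\Z$. The $g_i$ vanish at $0$. By \eqref{E:coprime}, each $m_i$ is nonnegative and divisible by $a$. Thus $u\in A$.
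\end{proof}

\subsection{Proof of Proposition \ref{P:Rat}}
It remains to get rid of $G$. We lift to the cone, as in the proof of Halphen's theorem given in \cite[Theorem 3.3]{LPT}, which follows Lins Neto.

The group $G$ contains no pseudo-reflection. Otherwise some irreducible homogeneous element of $A$ would vanish on its mirror. By invariance it would vanish there to order at least two, contradicting \eqref{E:coprime}. So $\C^{q+1}\to\Spec A$ is \'etale outside a homogeneous subset $B\subset\Spec A$ of codimension at least two.

The ideal of $B$ contains two coprime homogeneous elements. Hence the preimage of $B$ under $\hX\to\Spec A$ has codimension at least two, and its complement is simply connected. On this complement the map lifts to $\C^{q+1}$. By Hartogs' theorem the lift extends to a holomorphic map $(f_0,\dots,f_q)\colon\hX\to\C^{q+1}$. After composing with an element of $G$, we have $f_j=z_j$ near $\hat x$.

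It follows that $E(f_j)=\lambda_jf_j$. So $a_j=\lambda_j$ is an integer and $f_j\in R_{a_j}$. Each $f_j$ divides the product of its $G$-translates, which lies in $A$. Therefore $f_j\in A$ and $A=\C[f_0,\dots,f_q]$.

Finally $\sum a_j=\iota$, the trace of $\xi$. Comparing degrees, we see that $i_E(df_0\wedge\dots\wedge df_q)$ is a constant multiple of $\omega$. \qed

\section{Rough structure}\label{S:rough}

When \eqref{E:star} fails, we cut down the leaves.

\begin{lemma}\label{L:cut}
Let $X$ and $\F$ be as in Theorem \ref{T:main}, with $p\ge2$. If \eqref{E:star} fails, then $\F$ contains a foliation $\F'$ of dimension $p-1$ with $K\F'=0$ and with algebraic, log canonical leaves.
\end{lemma}

\begin{proof}
There is a rational function $h$ with invariant zeros and poles which is not a first integral. The $(p-1)$-vector field $\pi'=i_{dh/h}\,\pi$ is holomorphic and nonzero. It generates the foliation $\F'$ whose leaves are the levels of $h$ on the leaves of $\F$.

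Take a smooth projective model of a general leaf of $\F$ on which $h$ is a morphism and the poles of $\pi^{-1}$ have simple normal crossings. On a general level $\{h=c\}$, the form $\pi'^{-1}$ is, up to sign, the residue of $\frac{h}{h-c}\,\pi^{-1}$. It has logarithmic poles, so $\pi'$ has log canonical leaves.

Suppose that $\pi'$ vanishes on a prime divisor $W$. By Theorem \ref{T:boundary}(a), $W$ is not $\F'$-invariant, and hence not $\F$-invariant. At a general point of $W$, the function $h$ is then a unit and $dh$ vanishes on $T\F$. So $h|_W$ depends algebraically on the restrictions of the first integrals of $\F$. This is impossible, because independent first integrals of $\F'$ remain independent on $W$. Thus $K\F'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
The last assertion is Proposition \ref{P:Rat}. For the rest, apply Lemma \ref{L:cut} as long as possible. We reach a foliation $\G\subset\F$ with $K\G=0$ and algebraic, log canonical leaves, which either has dimension one, or has dimension at least two and satisfies \eqref{E:star}.

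In the first case $\G$ is generated by a vector field $v$. The Zariski closure of its flow is a connected commutative subgroup of the linear algebraic group $\Aut(X)$, and its general orbits are the leaves. These orbits are rational curves, and $v$ has simple zeros on the normalizations of their closures. So they are copies of $\C^*$. The unipotent part of the group therefore acts trivially, and the group is $\C^*$. This is case (1).

In the second case, Proposition \ref{P:Rat} shows that $\G$ is of type $\Rat(a_0,\dots,a_r)$ with $q\le r\le n-2$ and $\sum a_j=\iota$. It also shows that the corresponding rational map has irreducible general fiber. A foliation containing the fibers of such a map is a pull-back \cite[Lemma 6.7]{AD}. This is case (2). \qed

\subsection{Stable foliations}
For stable foliations the algebraicity of the leaves is often automatic.

\begin{cor}\label{C:stable}
Let $X$ be a Fano manifold with $\Pic(X)=\Z$. Let $\F$ be a foliation of dimension at least two with $K\F=0$ and stable tangent sheaf. If the singularities of $\F$ are log canonical but not canonical, then $\F$ is of type $\Rat(a_0,\dots,a_q)$.
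\end{cor}

\begin{proof}
By \cite[Corollary 3.8]{LPT18}, rational curves tangent to $\F$ cover $X$. So the largest subfoliation $\G\subset\F$ with algebraic leaves is nonzero.

Suppose $\G\ne\F$. Then $\F$ is the pull-back, under a map $\varphi\colon X\dashrightarrow Z$ defining $\G$, of a nonzero foliation $\F_0$ with no tangent algebraic curve through a general point. By \cite{CP}, $K\F_0$ is pseudo-effective. By flattening, we may choose $Z$ smooth and projective, and such that $\varphi$ maps no divisor into codimension two. Then $\det(T\F/T\G)$ maps nontrivially to the dual of $\varphi^*K\F_0$. So $T\G$ has nonnegative degree, contradicting stability.

Thus the leaves are algebraic, and they are log canonical by \cite[\S3]{AD}. Stability gives $H^0(X,T^*\F)=0$, so the last part of Theorem \ref{T:main} applies.
\end{proof}

\section{Foliations of dimension two}\label{S:two}

\subsection{Algebraicity of the leaves}
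The next proposition applies the method of Druel \cite{Dru} and H\"oring--Peternell \cite{HP}, which builds on Bost's algebraicity criterion \cite{Bost}.

\begin{prop}\label{P:algebraic}
Let $(X,H)$ be a simply connected polarized projective manifold. A two-dimensional foliation $\F$ on $X$ with $K\F=0$ and stable tangent sheaf has algebraic leaves.
\end{prop}

\begin{proof}
Put $\mathcal E=T^*\F$. Its holonomy group in the sense of Balaji--Koll\'ar is an irreducible subgroup of $SL(2,\C)$. It is connected, because the locally free locus of $\mathcal E$ is simply connected \cite[Lemma 40]{BK}. So it equals $SL(2,\C)$, and all reflexive symmetric powers $S^{[i]}\mathcal E$ are stable \cite{BK}.

Suppose that for every $c>0$ there are integers $j>0$ and $i>cj$ such that $H^0(X,S^{[i]}\mathcal E\otimes H^j)\ne0$. For a reflexive sheaf with $c_1=0$ and stable symmetric powers, this implies $c_2(\mathcal E)\cdot H^{n-2}=0$ \cite[Theorem 1.1]{HP}. Then $\mathcal E$ is a flat bundle by \cite{BS}. It is therefore trivial, which contradicts stability. So there is $c>0$ such that these spaces vanish whenever $i>cj$.

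Let $U=X\setminus\sing(\F)$. The pairs of nearby points on a common plaque form a smooth germ of dimension $n+2$ along the diagonal of $U\times U$. The conormal bundle of the diagonal in this germ is $\mathcal E|_U$. Let $V\subset X\times X$ be the Zariski closure of the germ. Filtering sections by their order of vanishing along the diagonal gives
\[
h^0\bigl(V,(H\boxtimes H)^j\bigr)\le\sum_{i\le 2cj}h^0\bigl(X,S^{[i]}\mathcal E\otimes H^{2j}\bigr).
\]
The sheaf $\mathcal E$ embeds in $H^a\oplus H^a$ for some $a>0$, so the right-hand side is $O(j^{n+2})$. Hence $\dim V=n+2$, which means that the leaves are algebraic.
\end{proof}

\subsection{Leaves which are not log canonical}

\begin{lemma}\label{L:lines}
Let $\F$ be a two-dimensional foliation with $K\F=0$ and algebraic leaves on a projective manifold. Its general leaf is covered by images of the affine line if and only if its leaves are not log canonical.
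\end{lemma}

\begin{proof}
A general leaf is $L=S_y\setminus e^{-1}(\sing\F)$. It is smooth, and $\pi^{-1}$ is a nowhere vanishing $2$-form on it. If $(S_y,\Delta_y)$ is log canonical, then this form is logarithmic at infinity. So $L$ has nonnegative logarithmic Kodaira dimension and is not covered by images of the affine line.

Suppose now that $(S_y,\Delta_y)$ is not log canonical. We first check that every curve $P\subset S_y\setminus L$ is a component of $\Delta_y$. Take a local function $g$ on $X$ which is nonconstant on $e(P)$. The Hamiltonian field $i_{dg}\pi$ vanishes on $\sing(\F)$, and it lifts to $S_y$. Since $e$ is finite on $S_y$, the lifted flow fixes $P$ pointwise. If $\pi$ were nonzero at a general point of $P$, this flow would be transverse to $P$. So $P$ is a component of $\Delta_y$.

A logarithmic pluricanonical form on $L$ can be written $h\,\pi^{-k}$, with $h$ regular on $L$. By the previous paragraph, $\pi^{-1}$ has a pole along every curve of $S_y\setminus L$. So $h$ has no poles on $S_y$, and it is constant. But $\pi^{-1}$ has a pole of order at least two on some model, so $h=0$. Thus $L$ has logarithmic Kodaira dimension $-\infty$. By \cite[Theorem 1.1]{KM}, a smooth quasi-projective surface with this property is covered by images of the affine line.
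\end{proof}

\subsection{Proof of Theorem \ref{T:two}}
Suppose first that $T\F$ is not stable. Then it contains $\cO_X(k)$ for some $k\ge0$. If $k>0$, then $X=\P^n$ by Wahl's theorem \cite{Wahl}. In either case $\cO_X(k)$ has a nonzero section, and (1) holds.

Suppose that $T\F$ is stable. Then $H^0(X,T^*\F)=0$, and the leaves are algebraic by Proposition \ref{P:algebraic}. If they are not log canonical, Lemma \ref{L:lines} gives (3). If they are, Theorem \ref{T:main} shows that $\F$ is of type $\Rat(a_0,\dots,a_{n-2})$ with
\[
\iota=\sum a_j\ge n-1 .
\]
By \cite{KO} we have $\iota\le n+1$, and the values $n+1$ and $n$ characterize $\P^n$ and $Q^n$. The value $n-1$ defines del Pezzo manifolds. Listing the partitions of $\iota$ into $n-1$ parts gives Table \ref{Table:1}. \qed

\section{Holomorphic Poisson structures}\label{S:Poisson}

\begin{thm}\label{T:delPezzo}
Let $X$ be a Fano manifold of dimension $n\ge3$ with $\Pic(X)=\Z$ and finite automorphism group. The following are equivalent:
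\begin{enumerate}
\item $X$ is a del Pezzo manifold;
\item $X$ carries a Poisson structure of rank two, without divisorial zeros, whose general symplectic leaf is not an algebraic surface covered by images of the affine line.
\end{enumerate}
Every Poisson structure as in (2) is of type $\Rat(1,\dots,1)$.
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(1)$ and the last assertion follow from Theorem \ref{T:two}.

Conversely, take $n-1$ general sections of $\cO_X(1)$ on a del Pezzo manifold. They cut out a smooth elliptic curve $C$. The closure $S$ of a general fiber of the map they define is a smooth del Pezzo surface, on which $C$ is an anticanonical divisor \cite{Fuj}. The associated bivector field is nonzero on $S$ and vanishes on $C$, so it vanishes nowhere else on $S$. A divisorial zero would be ample, and so would meet $S$ exactly along $C$. This is impossible, because near $C$ the zero set of the bivector field is $C$ itself. Finally $(S,C)$ is log canonical, and Lemma \ref{L:lines} applies.
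\end{proof}

In higher rank we obtain the following statement on Casimir functions.

\begin{cor}\label{C:Casimir}
Let $X$ be a Fano manifold with $\Pic(X)=\Z$ and finite automorphism group. Let $\Pi$ be a Poisson structure of generic rank $2m$, $0<2m<n$. Suppose that $\Pi^m$ has no divisorial zeros and has algebraic, log canonical leaves. Then the symplectic foliation is of type $\Rat(a_0,\dots,a_{n-2m})$. In particular $\iota\ge n-2m+1$, and the field of rational Casimir functions is purely transcendental.
\end{cor}

\begin{proof}
The bivector $\Pi$ identifies $T^*\F$ with $T\F$, and $T\F$ has no nonzero sections. Apply Proposition \ref{P:Rat}.
\end{proof}

We end by showing that the other alternatives in our theorems cannot be omitted.

\begin{example}
Let a torus of dimension $p<n$ act faithfully on a Fano manifold $X\ne\P^n$ with $\Pic(X)=\Z$. By Wahl's theorem no one-parameter subgroup fixes a divisor pointwise. So the foliation by orbits has trivial canonical bundle. Its leaves are tori, hence log canonical. Grassmannians show that the index can be much smaller than $q+1$ in case (1) of Theorem \ref{T:main}.
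\end{example}

\begin{example}\label{E:GM}
Let $N\ge5$. Projection from a vector of $\C^N$ gives a rational map
\[
\Gr(2,N)\dashrightarrow\Gr(2,N-1)
\]
whose fibers are projective planes. The tangent sheaf of the resulting foliation is the dual of the tautological subbundle, so its canonical bundle is $\cO(-1)$.

Let $X\to\Gr(2,N)$ be the double covering branched along a general quadric section. Then $X$ is a Fano manifold with $\Pic(X)=\Z$, of dimension $n=2N-4$ and index $N-1<n-1$. The pull-back $\F$ of the foliation has $K\F=0$.

A vector field on $X$ comes from an element of $\mathfrak{sl}_N$ preserving the branch divisor. The irreducible representation $H^0(\Gr(2,N),\cO(2))$ has dimension greater than $\dim\mathfrak{sl}_N$, so a general branch divisor has finite stabilizer \cite{AVE}. Hence $\Aut(X)$ is finite and $T\F$ is stable.

So $\F$ falls only under case (3) of Theorem \ref{T:two}. Its general leaf is an affine quadric surface, and $\Delta_y$ is twice the conic at infinity. In particular, Theorem \ref{T:main} fails without the log canonical hypothesis, even for stable foliations. For $N=5$ the manifold $X$ is a Gushel--Mukai sixfold.
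\end{example}

\end{document}
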